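\documentclass[a4paper,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sv}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Power Distribution in Arbitrary Weighted Voting: When Penrose's Limit Theorem Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Penrose's limit theorem asserts that in a large weighted voting game, power is proportional to weight. The assertion is false in general, and only special cases have been established. We determine when it is true for the Shapley value. For arbitrary weights, and any agent that is not exponentially small, we give a necessary and sufficient condition for proportionality in mean square over the quota, and another for a robust form of proportionality at all quotas. Both say that the only obstructions are house sizes in which seats can be apportioned to the agents almost exactly.

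As an application, we show that for i.i.d.\ weights the limit theorem holds almost surely, uniformly in the quota, if and only if the weights have a finite mean. For the Shapley value, this settles the i.i.d.\ form of a conjecture of Lindner and Machover.
\end{abstract}

\section{Introduction}
Many assemblies give their members unequal numbers of votes, usually with the intention that twice the votes should mean twice the say. Penrose~\cite{penrose} suggested that large assemblies do behave in this way: the ratio between the powers of two agents should approach the ratio between their weights. This statement is known as \emph{Penrose's limit theorem}.

Size alone does not make it true. Take a million agents of weight $2$ and one agent of weight $1$. If the quota is even, the light agent has no power at all. If the quota is odd, it is as powerful as everybody else. Nor is the trouble confined to such contrived examples. Oren, Filmus, Zick and Bachrach~\cite{ofzb} studied parties of nearly equal size produced by a random election, and found that their Shapley values separate periodically as the quota moves. They worked with specific weight distributions because general weights appeared to admit very few conclusions.

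The aim of this paper is to decide, for arbitrary weights, which agents have power proportional to their weight.

\paragraph{Our Contributions}
The answer comes from a different part of electoral theory, namely apportionment. Suppose that we try to divide $H$ seats among the agents in proportion to their weights, and let $E(H)$ be the least possible total squared rounding error. We show that the mean square relative gap between an agent's power and its weight behaves like
\[
\sum_{H}\ (\text{the agent's relative rounding error in a house of size }H)^2\cdot e^{-cE(H)}.
\]
We prove an upper bound of this form in Section~\ref{sec:upper} and a lower bound in Section~\ref{sec:lower}. Together they give necessary and sufficient conditions for proportionality. No randomness, integrality or repetition of the weights is assumed.

In Section~\ref{sec:comparable} we deduce that in every game, all but boundedly many of the agents comparable to the largest one are nearly proportional on average over the quota. We also identify the exceptional agents in a growing assembly with bounded weights. In Section~\ref{sec:random} we treat i.i.d.\ weights with an arbitrary distribution.

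\subsection{Related Work}
The basic limit theorem for the Shapley--Shubik index~\cite{ss} is due to Neyman~\cite{neyman}: if the largest relative weight is small and the quota is not extreme, then the vector of Shapley values is close to the vector of weights in $\ell_1$. This says nothing about the ratio for a given small agent, as the example above shows. Lindner and Machover~\cite{lm} used it to prove Penrose's statement for agents whose weight is shared by a group holding a non-vanishing part of all votes. They conjectured that the statement holds far more generally. Chang, Chua and Machover~\cite{ccm} read the conjecture as an assertion that holds with probability one, and supported it by simulation. Kurz~\cite{kurz} surveys these results.

For random weights, Jelnov and Tauman~\cite{jt} prove proportionality in expectation for exponentially distributed weights. Filmus, Oren and Soundararajan~\cite{fos} use renewal theory to compute the expected largest and smallest Shapley values for i.i.d.\ weights with an exponentially decaying density. Our results concern the realized game rather than an expectation. The sensitivity of power to the quota is also studied in~\cite{zse,zfbe}.

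Several of our tools are borrowed. We start from Owen's integral formula~\cite{owen}. Sums of the form $\sum_j\|tw_j\|^2$ are familiar from local limit theorems~\cite{mukhin,dolgopyat} and from Littlewood--Offord theory~\cite{halasz}. Shifting contours towards the points where a characteristic function equals $1$ is classical in renewal theory~\cite{stone}. Testing a measure against Gaussian wave packets is a standard device of microlocal analysis~\cite{sjostrand}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{General notation}
We write $\|x\|$ for the distance from $x$ to the nearest integer, $\ang{x}=1+|x|$, and $i=\sqrt{-1}$. The Fourier transform of a finite measure is $\hat\mu(\xi)=\int e^{i\xi x}\,d\mu(x)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on fixed parameters such as $\eps$, but never on the game.

\paragraph{Weighted voting games}
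The agents $N=\{1,\dots,n\}$ have positive weights $w_1,\dots,w_n$, normalized to sum to $1$. We put $\Delta=\max_jw_j$. A coalition wins if its weight is at least the quota $q$.

\paragraph{The Shapley value}
Fix an agent $k$, and let $U_k$ be the distribution of the total weight of its predecessors in a uniformly random order. Define
\[ \sv_k(q;\ell)=U_k\bigl([q-\ell,q)\bigr). \]
The Shapley value of $k$ is $\sv_k(q)=\sv_k(q;w_k)$. More generally, $\sv_k(q;\ell)$ is the Shapley value that $k$ would have with weight $\ell$, if the quota and all other weights stayed the same.

Let $S_p$ be the weight of a random coalition that contains each agent $j\ne k$ independently with probability $p$. Generating the order from independent uniform arrival times shows that $U_k$ is the law of $S_p$ for a uniform $p\in[0,1]$. Hence
\begin{equation}\label{eq:owen}
\hat U_k(t)=\int_0^1\Phi_p(t)\,dp,\qquad \Phi_p(z)=\prod_{j\ne k}\bigl(1-p+pe^{izw_j}\bigr).
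\end{equation}

\paragraph{Apportionment}
For an integer $H$, the \emph{apportionment error} is
\[ E(H)=\min\Bigl\{\sum_{j\in N}(Hw_j-s_j)^2 : s\in\Z^n,\ \sum_{j\in N}s_j=H\Bigr\}. \]
The minimum is attained by Hamilton's method of largest remainders~\cite{by}. Note that $E(-H)=E(H)$. The \emph{relative rounding error} of a weight $\ell$ is
\[ r_\ell(H)=\frac{\|H\ell\|}{|H|\ell}\le\min\Bigl(1,\frac1{2|H|\ell}\Bigr). \]
The relevant house sizes are those in which the largest agent deserves more than half a seat: $\HH=\{H\in\Z:H>1/(2\Delta)\}$. We often use that $\sum_{H\in\HH}H^{-2}\le C\Delta$.

Our upper bounds involve a slightly softened exponential,
\[ G_c(H)=(1+\Delta E(H))^{-c/\Delta}. \]
It satisfies
\begin{gather}
e^{-cE(H)}\le G_c(H)\le e^{-cE(H)/2}+2^{-c/\Delta},\label{eq:G1}\\
G_c(H)\le(1+cE(H)/2)^{-2}\quad\text{if }\Delta\le c/2.\label{eq:G2}
\end{gather}
For~\eqref{eq:G1}, separate the cases $\Delta E(H)\le1$ and $\Delta E(H)>1$. The bound~\eqref{eq:G2} is Bernoulli's inequality. The following facts are proved in the appendix.

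\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] If $|H|\le1/(2\Delta)$ then $E(H)\ge|H|/4$, and so $G_c(H)\le e^{-c|H|/8}$.
\item[(b)] For all $H$, we have $E(H)/3\le\bigl|\sum_{j\in N}(1-e^{2\pi iHw_j})\bigr|\le2\pi^2E(H)$.
\item[(c)] If $I$ is a set of $L$ consecutive integers then $\sum_{H\in I}G_c(H)\le\sum_{|H|<L}G_{c/4}(H)$. For $L\le\lceil1/(2\Delta)\rceil$, this is at most a constant depending only on $c$.
\end{enumerate}
\end{lemma}

\section{An Overview of our Results}
\paragraph{Arbitrary Weights}
Consider a sequence of games, each with a distinguished agent $k$. We say that $k$ is \emph{proportional in mean square} if for every $\eps\in(0,1/2)$,
\[ \int_\eps^{1-\eps}\Bigl(\frac{\sv_k(q)}{w_k}-1\Bigr)^2dq\to0. \]
We say that $k$ is \emph{robustly proportional} if for every $\eps\in(0,1/2)$,
\[ \sup_{\eps\le q\le1-\eps}\ \sup_{0<x\le w_k}\frac{|\sv_k(q;x)-x|}{w_k}\to0. \]
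The second notion asks that $\sv_k(q)/w_k\to1$ uniformly in the quota, and that power continue to track weight if the agent gives up some of its votes. Our main result characterizes both notions.

\begin{theorem}\label{thm:main}
Suppose that $\Delta\to0$ and $\Delta\log(1/w_k)\to0$.
\begin{enumerate}
\item[(a)] Agent $k$ is proportional in mean square if and only if
\[ \sum_{H\in\HH}r_{w_k}(H)^2\,e^{-cE(H)}\to0\quad\text{for every }c>0. \]
\item[(b)] Agent $k$ is robustly proportional if and only if
\[ \sum_{H\in\HH}(1+Hw_k)^{-2}\,e^{-cE(H)}\to0\quad\text{for every }c>0. \]
\end{enumerate}
\end{theorem}

The hypothesis on $w_k$ excludes only agents that are exponentially small in $1/\Delta$. When $\Delta=O(1/n)$, it reads $w_k=e^{-o(n)}$.

\paragraph{Agents of Comparable Weight}
For larger agents the sums can be dispensed with. A \emph{resonance} is a choice, along a subsequence of the games, of house sizes $H\in\HH$ with $H=O(1/\Delta)$ and $E(H)=O(1)$.

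\begin{corollary}\label{cor:comparable}
Suppose that $\Delta\to0$ and $w_k\ge\gamma\Delta$ for a constant $\gamma>0$. Then $k$ is robustly proportional if and only if there is no resonance. It is proportional in mean square if and only if $\|Hw_k\|\to0$ along every resonance.
\end{corollary}

In our opening example, $H=n-1$ is a resonance in which the light agent deserves about half a seat. In the uniform balls and bins model of~\cite{ofzb}, with $m$ balls, the expectation of $E(n)$ is at most $n^2/m$. The cycles observed there correspond to the resonance $H=n$.

A resonance leaves room for only boundedly many large rounding errors. This leads to a bound that holds with no hypotheses.

\begin{theorem}\label{thm:all}
For every $\eps\in(0,1/2)$ there is a constant $C$ such that every game satisfies
\[ \sum_{k\in N}\int_\eps^{1-\eps}(\sv_k(q)-w_k)^2\,dq\le C\Delta^2. \]
\end{theorem}

Thus at most $C/(\delta\gamma^2)$ agents of weight at least $\gamma\Delta$ have mean square relative error above $\delta$. The opening example shows that the order $\Delta^2$ is optimal.

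\paragraph{Growing Assemblies and Random Weights}
In the setting of Lindner and Machover, a sequence of positive numbers $v_1,v_2,\dots$ is given. The $n$th game has weights $w_j=v_j/W_n$, where $W_n=v_1+\dots+v_n$. Call $h>0$ an \emph{asymptotic unit} if $\sum_j\|v_j/h\|^2<\infty$.

\begin{theorem}\label{thm:chain}
Suppose that the $v_j$ are bounded away from $0$ and $\infty$. A fixed agent $k$ is proportional in mean square if and only if $v_k$ is an integer multiple of every asymptotic unit. It is robustly proportional if and only if there is no asymptotic unit.
\end{theorem}

\begin{theorem}\label{thm:iid}
Let $v_1,v_2,\dots$ be independent copies of a positive random variable $V$.
\begin{enumerate}
\item[(a)] If $\Ex V<\infty$ then almost surely, for all $\eps,\gamma>0$,
\[ \max_{k\le n:\ v_k\ge\gamma}\ \sup_{\eps\le q\le1-\eps}\Bigl|\frac{\sv_k(q)}{w_k}-1\Bigr|\to0. \]
In particular, $\sv_j(q)/\sv_k(q)\to v_j/v_k$ for all $j,k$ and all $q\in(0,1)$.
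\item[(b)] If in addition $V$ has a bounded density, the maximum may be taken over all $k\le n$.
\item[(c)] If $\Ex V=\infty$ then almost surely, for every $k$ and $q\in(0,1)$, we have $\sv_k(q)=0$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\section{Arbitrary Weights: the Non-Resonant Case}\label{sec:upper}
Proportionality means that $U_k$ looks like Lebesgue measure away from the endpoints of $[0,1]$. Given a smooth function $\chi\colon\R\to[0,1]$ with compact support in $(0,1)$, we therefore study the signed measure
\[ d\nu=\chi(x)\,(dU_k(x)-dx). \]
The first of our two main lemmas says that $\hat\nu$ is small except near frequencies $2\pi H$ at which $E(H)$ is small.

\begin{lemma}\label{lem:upper}
There are $c,C>0$, depending only on $\chi$, such that if $\Delta\le c$ then for all $\xi\in\R$,
\[ |\hat\nu(\xi)|\le C\sqrt\Delta\,\ang{\xi}^{-2}+C\sum_{|H|\in\HH}G_c(H)\ang{\xi-2\pi H}^{-6}. \]
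\end{lemma}

The difficulty is that $\Phi_p(t)$ need not be small when $E(H)$ is large. For example, a crowd of tiny agents can contribute much to $E(H)$ and almost nothing to $|\Phi_p(t)|$. Such agents make $\Phi_p(t)$ oscillate in $p$, and we exploit this by moving $p$ into the complex plane. The ends $p=0,1$ of the path cannot be moved. We suppress their contribution by moving $t$ into the complex plane as well, which is possible because $\chi$ vanishes near $0$ and $1$. The proof is in the appendix.

To pass from $\hat\nu$ to windows of length $\ell$, let $\sigma(\xi)=|\sin(\xi\ell/2)/(\xi\ell/2)|$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int_\R\Bigl(\frac{\nu([q-\ell,q))}{\ell}\Bigr)^2dq=\frac1{2\pi}\int_\R\sigma(\xi)^2|\hat\nu(\xi)|^2\,d\xi.
\end{equation}
Moreover, for $H\neq0$,
\begin{equation}\label{eq:sinc}
\frac2\pi r_\ell(H)\le\sigma(2\pi H)\le r_\ell(H),\qquad|\sigma(\xi)-\sigma(2\pi H)|\le C\frac{|\xi-2\pi H|}{|H|}.
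\end{equation}
The last inequality follows from $|\sigma'(\xi)|\le C/|\xi|$ when $|\xi-2\pi H|\le\pi|H|$, and from $0\le\sigma\le1$ otherwise.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1/2)$ there are $c,C>0$ such that the following hold for every agent $k$, whenever $0<\ell\le\Delta\le c$.
\begin{enumerate}
\item[(a)] $\displaystyle\int_\eps^{1-\eps}\Bigl(\frac{\sv_k(q;\ell)}\ell-1\Bigr)^2dq\le C\Bigl(\Delta+\sum_{H\in\HH}r_\ell(H)^2G_c(H)\Bigr)$.
\item[(b)] For all $q\in[\eps,1-\eps]$, $x\in(0,\ell]$ and $\eta\in(0,1)$,
\[ \frac{|\sv_k(q;x)-x|}\ell\le\eta+\frac C\eta\Bigl(\sqrt\Delta+\sum_{H\in\HH}(1+H\ell)^{-2}G_c(H)\Bigr). \]
\item[(c)] If all weights are integer multiples of $\ell$, then for all $q\in[\eps,1-\eps]$,
\[ \Bigl|\frac{\sv_k(q;\ell)}\ell-1\Bigr|\le C\Bigl(\sqrt\Delta+\sum_{H\in\HH}r_\ell(H)^2G_c(H)\Bigr). \]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\chi=1$ on $[\eps/2,1-\eps/2]$ and $c\le\eps/4$. Then $d\nu=dU_k-dx$ on $[q-2\Delta,q+\Delta]$ for all $q\in[\eps,1-\eps]$.

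(a) Lemma~\ref{lem:upper} and~\eqref{eq:sinc} give
\[ \sigma(\xi)|\hat\nu(\xi)|\le C\sqrt\Delta\,\ang\xi^{-2}+C\sum_{|H|\in\HH}\bigl(r_\ell(H)+|H|^{-1}\bigr)G_c(H)\ang{\xi-2\pi H}^{-5}. \]
The sum $\sum_H\ang{\xi-2\pi H}^{-5}$ is bounded. By Cauchy--Schwarz, the right side of~\eqref{eq:planch} is therefore at most $C\Delta+C\sum_{H\in\HH}(r_\ell(H)^2+H^{-2})G_c(H)^2$. Now use $G_c\le1$.

(b) The indicator of $[q-x,q)$ lies between two trapezoidal functions $f_-,f_+$ with ramps of width $\eta\ell$, where $f_-=0$ if $x\le\eta\ell$. Their integrals are within $\eta\ell$ of $x$, and $|\hat f_\pm(\xi)|\le C\eta^{-1}\ell\ang{\ell\xi}^{-2}$. We have $|\int f_\pm\,d\nu|\le\int|\hat f_\pm||\hat\nu|$. Apply Lemma~\ref{lem:upper}, using $\ang{\ell\xi}^{-2}\le\ang{\ell H}^{-2}\ang{\xi-2\pi H}^2$.

(c) The measure $U_k$ is supported on $\ell\Z$, and $[q-\ell,q)$ contains exactly one point of $\ell\Z$. Let $f$ be the tent function of height $1$ and half-width $\ell$ centered at that point. Then $\sv_k(q;\ell)-\ell=\int f\,d\nu$ and $|\hat f|=\ell\sigma^2$. By~\eqref{eq:sinc}, $\sigma(\xi)^2\le C(r_\ell(H)^2+H^{-2})\ang{\xi-2\pi H}^2$, and Lemma~\ref{lem:upper} again gives the claim.
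\qed\end{proof}

\section{Arbitrary Weights: the Resonant Case}\label{sec:lower}
We now show that every house size with a small apportionment error leaves a trace in $\hat\nu$, which no other house size can cancel.

\begin{lemma}\label{lem:lower}
For every $\delta>0$ there are a cutoff $\chi$ and constants $c,C>0$ such that if $\Delta\le c$, $H\in\HH$ and $E(H)\le c/\Delta$, then
\[ e^{-\delta E(H)}\le C\int_\R e^{-c|\xi-2\pi H|}\,|\hat\nu(\xi)|^2\,d\xi. \]
\end{lemma}

The idea is that near the quota $p_0$, the house size $H$ produces a wave in $U_k$ of amplitude at least $e^{-O(p_0(1+E(H)))}$. We choose $p_0$ small in terms of $\delta$. The amplitude may be far below any power of $\Delta$, so additive approximations cannot detect it. Instead we test $U_k$ against a Gaussian wave packet placed at a complex saddle point, and evaluate the result with small relative error. The details appear in the appendix.

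\begin{theorem}\label{thm:lower}
For every $\delta>0$ there are $\eps,c,C>0$ such that for every agent $k$, whenever $0<\ell\le\Delta\le c$,
\[ \sum_{\substack{H\in\HH\\E(H)\le c/\Delta}}r_\ell(H)^2e^{-\delta E(H)}\le C\Bigl(\Delta+\int_\eps^{1-\eps}\Bigl(\frac{\sv_k(q;\ell)}\ell-1\Bigr)^2dq\Bigr). \]
\end{theorem}
\begin{proof}
By~\eqref{eq:sinc}, $r_\ell(H)^2\le C\sigma(\xi)^2+C(\xi-2\pi H)^2/H^2$ for every $\xi$. Multiply Lemma~\ref{lem:lower} by $r_\ell(H)^2$, apply this inequality inside the integral, and sum over $H$. Since $|\hat\nu|\le2$, the left side of the theorem is at most $C\int\sigma^2|\hat\nu|^2+C\Delta$.

It remains to bound the left side of~\eqref{eq:planch}. Choose $\eps$ so that $\chi$ is supported in $[2\eps,1-2\eps]$, and take $c\le\eps$. Then $\nu([q-\ell,q))$ vanishes for $q\notin[\eps,1-\eps]$. Write $\rho(q)=\sv_k(q;\ell)/\ell$. As $\chi$ is Lipschitz,
\[ |\nu([q-\ell,q))|/\ell\le|\rho(q)-1|+C\ell(\rho(q)+1)\le C|\rho(q)-1|+C\ell. \]
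Squaring and integrating completes the proof.
\qed\end{proof}

We can now prove the main theorem.

\begin{proof}[of Theorem~\ref{thm:main}]
The sums $\sum_{H\ge1}r_{w_k}(H)^2$ and $\sum_{H\ge1}(1+Hw_k)^{-2}$ are both $O(1/w_k)$. By hypothesis, $e^{-c/\Delta}/w_k\to0$ for every $c>0$. This has two consequences. First, by~\eqref{eq:G1}, either condition in the theorem implies the same condition with $G_c(H)$ in place of $e^{-cE(H)}$. Second, for any $c'>0$, the terms with $E(H)>c'/\Delta$ contribute $o(1)$ to either sum.

Sufficiency now follows from parts (a) and (b) of Theorem~\ref{thm:upper}, with $\ell=w_k$ and with $\eta$ tending slowly to $0$. Necessity in (a) follows from Theorem~\ref{thm:lower}.

For necessity in (b), apply Theorem~\ref{thm:lower} with $\ell=\lambda w_k$. Robust proportionality makes its right side tend to $0$ uniformly in $\lambda\in[1/2,1]$. Integrate over $\lambda$ and use
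\[ \int_{1/2}^1r_{\lambda w_k}(H)^2\,d\lambda\ge c(1+Hw_k)^{-2}. \]
To verify this, note that the integrand equals $1$ if $Hw_k\le1/2$. Otherwise $\lambda Hw_k$ runs over an interval of length at least $1/4$, on which the average of $\|\cdot\|^2$ is bounded below.
\qed\end{proof}

\section{Agents of Comparable Weight}\label{sec:comparable}
Cutting $\HH$ into blocks of length $\lceil1/(2\Delta)\rceil$ and applying Lemma~\ref{lem:E}(c) gives, for $K\ge1/2$,
\begin{equation}\label{eq:blocks}
\sum_{1\le H\le K/\Delta}G_c(H)\le CK,\qquad\sum_{H>K/\Delta}H^{-2}G_c(H)\le C\Delta^2/K.
\end{equation}

\begin{proof}[of Corollary~\ref{cor:comparable}]
Theorem~\ref{thm:main} applies. Along a resonance, $Hw_k$ is bounded away from $0$ and $\infty$. So a resonance supplies a term of the second sum that does not tend to $0$. It does the same for the first sum unless $\|Hw_k\|\to0$.

Conversely, write either sum as $\sum_Ha(H)e^{-cE(H)}$, where $a(H)\le\min(1,(\gamma H\Delta)^{-2})$. By~\eqref{eq:G1} and~\eqref{eq:blocks}, it is at most
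\[ \frac CK+CK\max_{H\in\HH,\ H\le K/\Delta}a(H)e^{-cE(H)/2}. \]
If the sum does not tend to $0$, then for some fixed $K$ the maximum does not tend to $0$. Along a subsequence, the maximizers form a resonance with $a(H)$ bounded below.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:all}]
The left side is at most $2$, so we may assume that $\Delta$ is small. Multiply Theorem~\ref{thm:upper}(a), with $\ell=w_k$, by $w_k^2$, and sum over $k$. We have $\sum_kw_k^2\le\Delta$ and
\[ \sum_kw_k^2r_{w_k}(H)^2=H^{-2}\sum_k\|Hw_k\|^2\le H^{-2}E(H). \]
Also $E(H)G_c(H)\le CG_{c/2}(H)$, by~\eqref{eq:G2}. The theorem follows from~\eqref{eq:blocks}.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:chain}]
All weights are of order $1/n$, so Corollary~\ref{cor:comparable} applies.

Given a resonance, pass to a subsequence along which $W_n/H$ tends to some $h\in(0,\infty)$. Then $Hw_j\to v_j/h$ for every $j$. By Fatou's lemma, $h$ is an asymptotic unit, and $\|Hw_k\|\to\|v_k/h\|$.

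Given an asymptotic unit $h$, write $v_j/h=s_j+d_j$ with $s_j\in\Z$ and $\sum_jd_j^2<\infty$. Put $H=\sum_{j\le n}s_j$ and $D_n=\sum_{j\le n}d_j=O(\sqrt n)$. Then $Hw_j-s_j=d_j-w_jD_n$, so
\[ E(H)\le2\sum_jd_j^2+2\Delta D_n^2=O(1). \]
Since $H$ is of order $n$, Lemma~\ref{lem:E}(a) forces $H\in\HH$ for large $n$. Thus $H$ is a resonance, and again $\|Hw_k\|\to\|v_k/h\|$.
\qed\end{proof}

\section{Random Weights}\label{sec:random}
Here constants may also depend on the distribution of $V$.

\begin{proof}[of Theorem~\ref{thm:iid}]
(a) Almost surely, $W_n/n\to\Ex V$ and $\Delta\to0$. Let $\bar F(x)=\Pr[V>x]$, and let $\bar F_n$ be its empirical counterpart. Put
\[ f(t)=\int_0^\infty e^{itx}\bar F(x)\,dx, \]
and define $f_n$ likewise from $\bar F_n$. By the Glivenko--Cantelli theorem, the law of large numbers and Scheff\'e's lemma, $\int|\bar F_n-\bar F|\to0$ almost surely. Hence $f_n\to f$ uniformly on $\R$. We have $itf(t)=\Ex e^{itV}-1$, and similarly for $f_n$. So Lemma~\ref{lem:E}(b) gives
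\begin{equation}\label{eq:Elower}
E(H)\ge\frac n{\pi W_n}\,H\,\bigl|f_n(2\pi H/W_n)\bigr|\qquad(H\ge0).
\end{equation}

Suppose first that $V$ is not supported on any $h\Z$. Then $f$ has no real zeros. For each $K$ and all large $n$, we thus have $E(H)\ge c_KH$ for $0\le H\le Kn$. By~\eqref{eq:G2},
\begin{equation}\label{eq:lowH}
\sum_{H\in\HH,\ H\le Kn}G_c(H)\to0,\qquad\sum_{|H|<n}G_{c/4}(H)\le C.
\end{equation}
Let $\ell=\gamma/W_n$. We may assume that $\ell\le\Delta$, since otherwise no agent has $v_k\ge\gamma$. Lemma~\ref{lem:E}(c), applied to blocks of length $n$, shows that $\sum_{H>Kn}(1+H\ell)^{-2}G_c(H)\le C/K$. As $K$ is arbitrary, the sum in Theorem~\ref{thm:upper}(b) tends to $0$. Therefore $\sv_k(q;x)=x+o(\ell)$, uniformly in $k$, in $x\le\ell$ and in $q\in[\eps/2,1-\eps/2]$. If $w_k\ge\ell$, then $[q-w_k,q)$ splits into at most $2w_k/\ell$ windows of length at most $\ell$, and the claim follows.

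Suppose next that $V$ is supported on $h\Z$, with $h$ maximal, and let $\ell=h/W_n$. Then $E$ is even and has period $1/\ell\in\Z$, and $f$ has no zeros in $[0,\pi/h]$. By~\eqref{eq:Elower}, $E(H)\ge c\|H\ell\|/\ell$ for all $H$. In other words, $r_\ell(H)\le CE(H)/|H|$. By~\eqref{eq:G2}, the sum in Theorem~\ref{thm:upper}(c) is at most $C\sum_{H\in\HH}H^{-2}\le C\Delta$. Splitting $[q-w_k,q)$ into windows of length $\ell$ again proves the claim.

(b) By the Borel--Cantelli lemma, eventually all $w_k$ are at least $\ell=n^{-5}$. It suffices to show that the sum in Theorem~\ref{thm:upper}(b) tends to $0$ for this $\ell$. The terms with $H\le n$ are covered by~\eqref{eq:lowH}, and those with $H>n^{12}$ contribute $O(n^{-2})$.

Since $V$ has a density, $\Ex(1-\cos tV)$ is bounded below for $t\ge\pi/\Ex V$. Apply Hoeffding's inequality at the points of a grid of mesh $n^{-2}$. Almost surely, for large $n$, this gives $\sum_{j\le n}(1-\cos tv_j)\ge cn$ for all $t\in[\pi/\Ex V,n^{12}]$. By Lemma~\ref{lem:E}(b), $E(H)\ge c'n$ for $n\le H\le n^{12}$, and so $G_c(H)\le(1+c'n\Delta)^{-c/\Delta}$. This is eventually smaller than any power of $1/n$. Indeed, it is at most $(1+c'\sqrt n)^{-c/\Delta}$ if $\Delta\ge n^{-1/2}$, and at most $(1+c')^{-c\sqrt n}$ otherwise.

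(c) Kesten~\cite{kesten} proved that if $\Ex V=\infty$ then $\limsup v_n/W_{n-1}=\infty$ almost surely. So for infinitely many $n$ we have $w_n>\max(q,1-q)$, and agent $n$ is a dictator.
\qed\end{proof}

\section{Conclusions and Future Work}
We have characterized the agents whose Shapley value is proportional to their weight. However the weights arise, a failure of proportionality can be traced to house sizes in which they are apportioned too well.

Some questions remain. Our necessary conditions concern the whole range of quotas, and we do not characterize convergence at one prescribed quota. Theorem~\ref{thm:upper} applies to agents of any size, but we have no matching lower bound for those that are exponentially small in $1/\Delta$. Finally, we have not treated the Banzhaf index, which the conjecture of Lindner and Machover also covers.

\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}
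\subsection{Proof of Lemma~\ref{lem:E}}
(a) Let $0\le H\le1/(2\Delta)$. Whenever $s_j\ge1$, we have $(s_j-Hw_j)^2\ge(s_j-\frac12)^2\ge s_j/4$. The positive $s_j$ sum to at least $H$, so $E(H)\ge H/4$. The bound on $G_c$ follows from $\log(1+x)\ge x/2$ for $0\le x\le1$.

(b) Let $\Psi=\sum_j(1-e^{2\pi iHw_j})$. For any $s\in\Z^n$, put $e_j=Hw_j-s_j$. Since $|1+ix-e^{ix}|\le x^2/2$,
\begin{equation}\label{eq:Psi}
\Bigl|\Psi+2\pi i\sum_je_j\Bigr|\le2\pi^2\sum_je_j^2.
\end{equation}
An optimal apportionment has $\sum_je_j=0$, which gives the upper bound.

For the lower bound, let $s_j$ be an integer nearest to $Hw_j$. Then $1-\cos2\pi e_j\ge8e_j^2$, so $\sum_je_j^2\le|\Psi|/8$. The integer $m=\sum_je_j=H-\sum_js_j$ satisfies $|m|\le n$, and $|m|\le|\Psi|$ by~\eqref{eq:Psi}. Changing $|m|$ of the $s_j$ by one makes their sum equal to $H$. Each change adds at most $2$ to the squared error, so $E(H)\le3|\Psi|$.

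(c) Subtracting two apportionments shows that $E(H-H')\le2E(H)+2E(H')$. Let $H'$ minimize $E$ on $I$. For $H\in I$,
\[ 1+\Delta E(H-H')\le1+4\Delta E(H)\le(1+\Delta E(H))^4. \]
Hence $G_c(H)\le G_{c/4}(H-H')$, and we sum over $H\in I$. The last assertion follows from (a).
\qed

\section{Missing Proofs from Section~\ref{sec:upper}}
\subsection{Proof of Lemma~\ref{lem:upper}}
Let $\chi$ be supported in $[\eps,1-\eps]$, assume that $\Delta\le\eps/2$, and put $\omega=1-w_k$. For real $t$, define real functions $A,D$ by
\[ \psi(t)=\sum_{j\ne k}(1-e^{itw_j})=A(t)-iD(t), \]
and let
\[ R=\sqrt{1+|\psi|^2},\qquad a=\frac12+\frac{iD}{4R},\qquad Y=\frac1\Delta\log\Bigl(1+\frac{\Delta R}{32}\Bigr). \]
These are smooth bounded functions of $t$. Since $|\psi'|\le1$, we have $|a'|\le1$ and $|Y'|\le1$. Also $Y\le R/32$, the function $Y$ is even, and $a(-t)=1-a(t)$.

\paragraph{A bound at complex arguments}
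We claim that for $0\le\theta\le1$ and $0\le y\le Y(t)$,
\begin{equation}\label{eq:complex}
|\Phi_{\theta a(t)}(t-iy)|\le2e^{-\theta R(t)/8}.
\end{equation}
Put $p=\theta a(t)$, $\zeta_j=e^{itw_j}-1$ and $m_j=\exp\bigl((|1+p\zeta_j|^2-1)/2\bigr)$. Then $m_j\ge|1+p\zeta_j|$ and $m_j\ge1/2$. We have $\sum_{j\ne k}\zeta_j=-\psi$, $\sum_{j\ne k}|\zeta_j|^2=2A$, $|p|^2\le5\theta^2/16$ and $0\le A\le R$. Therefore
\[ \sum_{j\ne k}\log m_j=-\Re(p\psi)+|p|^2A\le-\theta\Bigl(\frac{3A}{16}+\frac{D^2}{4R}\Bigr)\le-\frac{3\theta}{16}\Bigl(R-\frac1R\Bigr). \]
The $j$th factor of $\Phi_p(t-iy)$ has modulus at most
\[ m_j+\theta(e^{yw_j}-1)\le m_j\exp\bigl(2\theta(e^{yw_j}-1)\bigr). \]
By convexity, $\sum_j(e^{yw_j}-1)\le(e^{y\Delta}-1)/\Delta\le R/32$. Multiplying the factors proves~\eqref{eq:complex}.

\paragraph{Moving $p$}
For $z=t-iy$, let $B(z)=\int_0^{a(t)}\Phi_p(z)\,dp$. The integrand is a polynomial in $p$, so the path does not matter. Let $\Omega=\{t-iy:0\le y\le Y(t)\}$. By~\eqref{eq:complex}, on $\Omega$ we have
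\begin{equation}\label{eq:B}
|B(z)|\le2,\qquad|\bar\partial B(z)|=\tfrac12\bigl|a'(t)\Phi_{a(t)}(z)\bigr|\le e^{-R(t)/8}.
\end{equation}
Split the integral in~\eqref{eq:owen} at $a(t)$. The identities $\Phi_{1-p}(t)=e^{it\omega}\Phi_p(-t)$ and $a(-t)=1-a(t)$ give
\[ \hat U_k(t)=B(t)+e^{it\omega}B(-t). \]
Let $X(z)=\int\chi(x)e^{izx}\,dx$ and $J(\xi)=\int\chi(x)e^{i\xi x}\,dU_k(x)$, so that $\hat\nu=J-X$. By Fourier inversion,
\[ 2\pi J(\xi)=\int_\R X(\xi-t)\hat U_k(t)\,dt=\int_\R\bigl(F_-(t)+F_+(t)\bigr)B(t)\,dt, \]
where $F_-(z)=X(\xi-z)$ and $F_+(z)=e^{-iz\omega}X(\xi+z)$ are entire.

\paragraph{Moving $t$}
Integration by parts, the support of $\chi$, and $\omega\ge1-\eps/2$ show that
\[ |F_\pm(t-iy)|\le Ce^{-\eps y/2}\ang{\xi\pm t}^{-6}\qquad(y\ge0). \]
Apply the Cauchy--Green formula $\oint_{\partial\Omega}F_\pm B\,dz=2i\iint_\Omega F_\pm\bar\partial B$. There is no contribution from infinity, since $B$ and $Y$ are bounded and $F_\pm$ decays. Using~\eqref{eq:B} on the lower boundary and in the interior, we get
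\[ \Bigl|\int_\R F_\pm B\,dt\Bigr|\le C\int_\R\bigl(e^{-\eps Y(t)/2}+e^{-R(t)/8}\bigr)\ang{\xi\pm t}^{-6}\,dt. \]
Since $Y\le R/32$ and $Y$ is even, it follows that
\[ |J(\xi)|\le C\int_\R e^{-\eps Y(t)/2}\ang{\xi-t}^{-6}\,dt. \]

If $|t-2\pi H|\le\pi$, then $\psi(t)$ is within $2+\pi$ of the sum in Lemma~\ref{lem:E}(b). So $R(t)\ge cE(H)$, and concavity of the logarithm gives $e^{-\eps Y(t)/2}\le G_c(H)$ for a smaller $c$. Hence
\[ |J(\xi)|\le C\sum_{H\in\Z}G_c(H)\ang{\xi-2\pi H}^{-6}. \]
By Lemma~\ref{lem:E}(a), the terms with $|H|\le1/(2\Delta)$ contribute at most $C\ang\xi^{-6}$. The same bound holds for $|X(\xi)|$. Thus
\begin{equation}\label{eq:high}
|\hat\nu(\xi)|\le C\ang\xi^{-6}+C\sum_{|H|\in\HH}G_c(H)\ang{\xi-2\pi H}^{-6}.
\end{equation}

\paragraph{Low frequencies}
We have $|\Ex S_p-p|\le\Delta$ and $\mathrm{Var}\,S_p\le\Delta/4$. Expanding $\chi(x)e^{i\xi x}$ to second order around $\Ex S_p$ and integrating over $p$ gives $|\hat\nu(\xi)|\le C\Delta\ang\xi^2$. Combine this with~\eqref{eq:high}, using $\min(\ang\xi^{-6},\Delta\ang\xi^2)\le\sqrt\Delta\,\ang\xi^{-2}$.
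\qed

\section{Missing Proofs from Section~\ref{sec:lower}}
\subsection{Proof of Lemma~\ref{lem:lower}}
We choose three parameters in order. First, $p_0\le1/20$ is small in terms of $\delta$. Next, $L\ge1/p_0$ is large in terms of $p_0$. Finally, $c\le1/L$ is small in terms of both. Put
\[ t_0=2\pi H,\qquad M=1+E(H),\qquad\Lambda=LM. \]
By assumption, $\Delta M\le2c$. In this proof, the constants in $O(\cdot)$ are absolute, and $o(1)$ tends to $0$ uniformly as $c\to0$ with $p_0,L$ fixed. In particular, $\Delta\Lambda=o(1)$ and $\Delta\Lambda^2=o(1)M$. Let $\chi$ be a cutoff equal to $1$ on $[p_0/2,2p_0]$.

\paragraph{The saddle point}
Let $e_j=Hw_j-s_j$ be the errors of an optimal apportionment. For $|z-t_0|\le3\Lambda$, write $e^{izw_j}=e^{i\theta_j}=1+\zeta_j$, where $\theta_j=2\pi e_j+(z-t_0)w_j$. Then
\[ \sum_{j\in N}\theta_j=z-t_0,\qquad\sum_{j\in N}|\theta_j|^2=O(M),\qquad\Im\theta_j=o(1). \]
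Consequently $|\zeta_j|\le3$, $\zeta_j=O(|\theta_j|)$ and $\zeta_j=i\theta_j+O(|\theta_j|^2)$. Also $\theta_k=O(M)$, and $\sum_jw_j|\theta_j|=O(\sqrt{\Delta M})$ by Cauchy--Schwarz.

For $0\le p\le2p_0$ we may write $\Phi_p(z)=e^{g(p,z)}$, with $g=\sum_{j\ne k}\log(1+p\zeta_j)$. With all sums over $j\ne k$, its derivatives are
\begin{align*}
g_p&=\sum\frac{\zeta_j}{1+p\zeta_j}=i(z-t_0)+O(M),&
g_{pp}&=-\sum\frac{\zeta_j^2}{(1+p\zeta_j)^2}=O(M),\\
g_{pz}&=\sum\frac{iw_j(1+\zeta_j)}{(1+p\zeta_j)^2}=i+o(1),&
g_{zz}&=O\Bigl(\sum w_j^2\Bigr)=O(\Delta).
\end{align*}
By Rouch\'e's theorem, $g_p(p_0,\cdot)$ has a zero $z_*=t_0+O(M)$. As $L$ is large, $|z_*-t_0|\le\Lambda$. Since $g(0,\cdot)=0$, integrating $g_p$ and $g_{pz}$ over $[0,p_0]$ gives
\[ g_*:=g(p_0,z_*)=O(p_0M),\qquad x_*:=-ig_z(p_0,z_*)=p_0+o(1). \]
For real $|u|\le p_0$ and complex $|\tau|\le2\Lambda$, Taylor's theorem yields
\begin{equation}\label{eq:taylor}
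g(p_0+u,z_*+\tau)=g_*+ix_*\tau+iu\tau+O(Mu^2+\Delta|\tau|^2)+o(1)|u\tau|.
\end{equation}

\paragraph{The wave packet}
Define
\begin{equation}\label{eq:T}
T(x)=\sqrt{\frac\Lambda{2\pi}}\,e^{iz_*x-\Lambda(x-x_*)^2/2}=\frac1{2\pi}\int e^{-\tau^2/2\Lambda-i\tau x_*}\,e^{i(z_*+\tau)x}\,d\tau.
\end{equation}
The integral may be taken along any horizontal line. To compute $\Ex T(S_p)$, we write $u=p-p_0$ and use the line $\tau=v+i\Lambda u$, $v\in\R$. This gives
\begin{equation}\label{eq:TU}
\int T\,dU_k=\frac1{2\pi}\int_0^1\!\!\int_\R e^{-\tau^2/2\Lambda-i\tau x_*}\,\Phi_p(z_*+\tau)\,dv\,dp.
\end{equation}
Let
\[ Q=\frac{v^2}{2\Lambda}+\frac{\Lambda u^2}2=\frac{|\tau|^2}{2\Lambda}. \]
Note that $-\tau^2/2\Lambda+iu\tau=-Q$, and that $\frac1{2\pi}\iint_{\R^2}e^{-Q}\,du\,dv=1$.

In the box $|u|\le p_0$, $|v|\le\Lambda$, formula~\eqref{eq:taylor} shows that the integrand of~\eqref{eq:TU} equals $e^{g_*}e^{-Q(1+\eta)}$, where $|\eta|\le O(1/L)+o(1)$. Outside the box, $Q\ge p_0^2\Lambda/2\ge p_0^2L/2$. So the box contributes at least $\frac34|e^{g_*}|$ in modulus, if $L$ is large and $c$ is small.

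Call a quantity \emph{negligible} if its modulus is at most $C(p_0)\exp(-p_0^2\Lambda/32+O(M))$. For large $L$, a negligible quantity is smaller than $|e^{g_*}|/10$.

The part of~\eqref{eq:TU} outside the box is negligible. Indeed, let $y=\Im(z_*+\tau)=\Lambda u+O(M)$. By Hoeffding's lemma,
\[ |\Phi_p(z_*+\tau)|\le\Ex e^{-yS_p}\le e^{-yp(1-w_k)+\Delta y^2/8}=e^{-\Lambda up+O(M)}. \]
Moreover, $\Im(\tau x_*)=\Lambda up_0+o(1)|\tau|$ and $|\tau|\le\Lambda+Q$. Hence the integrand has modulus at most $e^{-Q/2+O(M)}$. Its integral over $Q\ge p_0^2\Lambda/2$ is at most $e^{-p_0^2\Lambda/4+O(M)}$.

\paragraph{Passing to $\nu$}
We have
\[ \int T\,d\nu=\int T\,dU_k-\int_\R T\,dx-\int_\R T\,(1-\chi)\,(dU_k-dx). \]
For real $x$ with $|x-p_0|\ge p_0/2$, the definition of $T$ gives $|T(x)|\le\sqrt\Lambda\,e^{-\Lambda(x-p_0)^2/4+O(M)}$. So the last term is negligible.

The middle term equals $\exp(iz_*x_*-z_*^2/2\Lambda)$. Since $H\in\HH$, we have $t_0>\pi/\Delta$, and so $\Lambda=o(1)|z_*|$ and $\Re z_*^2\ge|z_*|^2/2$. The term is therefore at most $\exp(|z_*|-|z_*|^2/4\Lambda)\le e^{-\Lambda}$ in modulus, which is negligible. Altogether,
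\begin{equation}\label{eq:Tnu}
\Bigl|\int T\,d\nu\Bigr|\ge\tfrac14|e^{g_*}|\ge\tfrac14e^{-O(p_0M)}.
\end{equation}

\paragraph{Returning to real frequencies}
Now use~\eqref{eq:T} on the line where $\xi=z_*+\tau$ is real:
\[ \int T\,d\nu=\frac1{2\pi}\int_\R e^{-\tau^2/2\Lambda-i\tau x_*}\,\hat\nu(\xi)\,d\xi. \]
Here $\Im\tau=O(M)$, and $d=\Re\tau=\xi-t_0+O(M)$. The logarithm of the modulus of the kernel is at most
\[ -\frac{d^2}{2\Lambda}+O(M/L)+O(p_0M)+o(1)(|d|+M). \]
We have $d^2/2\Lambda\ge2|d|/L-2M/L$ and $1/L\le p_0$. So this expression is at most $-|\xi-t_0|/L+O(p_0M)$. By~\eqref{eq:Tnu} and Cauchy--Schwarz,
\[ e^{-O(p_0M)}\le2L\int_\R e^{-|\xi-t_0|/L}\,|\hat\nu(\xi)|^2\,d\xi. \]
The constant in the exponent on the left is absolute. We can thus choose $p_0$ so that the left side is at least $e^{-\delta M}=e^{-\delta}e^{-\delta E(H)}$. Since $c\le1/L$, the lemma follows.
\qed

\end{document}
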